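\documentclass[12pt]{amsart}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\spt}{\operatorname{spt}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Hm}{\mathcal{H}}

\title[The first stability eigenvalue in spheres]{A short proof of the stability eigenvalue estimate for singular minimal hypersurfaces in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of J. J. Zhu: under the $\alpha$-structural hypothesis, equators and Clifford hypersurfaces are the only orientable, possibly singular, minimal hypersurfaces of $\Sph^{n+1}$ whose first stability eigenvalue is at least $-2n$. The proof needs no integrability of the second fundamental form near the singular set. Instead, the error made in cutting off Simons' test function is controlled by one more application of the stability inequality.
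\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Minimal hypersurfaces, the critical points of area in codimension one, can have singularities, and these are modelled on minimal cones. A minimal hypercone in $\mathbf{R}^{n+2}$ is determined by its link, a minimal hypersurface $M^n$ of the unit sphere $\Sph^{n+1}$, which may itself be singular. Whether the cone is stable is decided by the first eigenvalue $\lambda_1$ of the Jacobi operator
\begin{equation}
L=\Delta_M+|A|^2+n
\end{equation}
of the link. Here $A$ denotes the second fundamental form of $M$.

An equator has $\lambda_1=-n$. Simons \cite{simons} discovered that $\lambda_1\leq -2n$ for every other smooth closed minimal hypersurface. Wu \cite{wu} and Perdomo \cite{perdomo} proved that the value $-2n$ is attained only by the Clifford hypersurfaces, that is, by the rotations of
\begin{equation}
\Sph^k\big(\sqrt{k/n}\big)\times \Sph^l\big(\sqrt{l/n}\big),\qquad k+l=n,\quad k,l\geq 1.
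\end{equation}
Zhu \cite{zhu} removed the smoothness assumption from both statements. His result has since been used to control positive Jacobi fields on cones with singular links \cite{wang,CMS}, in the spirit of earlier work of L. Simon \cite{simondecay}. The purpose of this note is to give it a simpler proof.

\begin{theorem}[Zhu]
\label{thm:main}
Let $\alpha\in(0,\frac12)$, and consider a stationary integral $n$-varifold $V$ in $\Sph^{n+1}$ for which the $\alpha$-structural hypothesis holds and $\reg V$ is orientable.

Unless $V$ is totally geodesic, we have $\lambda_1(V)\leq -2n$. Moreover, $\lambda_1(V)=-2n$ exactly when $V$ is an integer multiple of a Clifford hypersurface.
\end{theorem}

The terminology is explained in Section \ref{sec:notation}. The strategy of \cite{zhu} is to make $|A|$ itself an admissible test function. This takes global and local $L^2$ estimates for $A$, a Schoen--Simon--Yau argument giving $A\in L^4$ and $\nabla A\in L^2$, a lemma on integration by parts across the singular set, and an enlargement of the class of test functions. We need none of these steps.

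We assume instead that $\lambda_1\geq -2n$, and use only test functions with compact support in $M=\reg V$. The classical choice $|A|\zeta$, as in \cite{SSY}, gives
\begin{equation}
\label{eq:intro}
\int_M \big(|\nabla A|^2-|\nabla|A||^2\big)\zeta^2\leq \int_M |A|^2|\nabla \zeta|^2 .
\end{equation}
The main observation is that the right side is again a quantity that the stability inequality controls. If $\zeta=f^2$ and $g$ is a Lipschitz function with $|\nabla f|\leq g$, then $|\nabla\zeta|\leq 2fg$, and $fg$ is an admissible test function. For the usual cutoff $f$ and an explicit $g$, the right side of (\ref{eq:intro}) is then small by volume growth alone. It follows that $A$ is parallel, which yields the estimate and its equality case together. The same error term is shown to be small within the proof of \cite[Lemma 4.3]{zhu}, by way of the $L^2$ estimates and as a step towards the $L^4$ bound.

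The one deep result that we use, as does \cite{zhu}, is Wickramasekera's regularity theorem \cite{wick}. Its only role is to turn the $\alpha$-structural hypothesis into the condition $\Hm^{n-4}(\sing V)=0$. Since $V$ is not stable, \cite{zhu} appeals to an extension of that theory to a weaker stability inequality, following \cite[Section 12]{CM}. We apply the theorem as it stands to the product of $V$ with a short interval, which is stable. This device is a cylindrical version of Simons' computation on truncated cones \cite{simons}. Finally, we do not need to know in advance that $\reg V$ is connected, so the varifold maximum principle behind \cite[Lemma 2.2]{zhu} is replaced by the classical one.

Section \ref{sec:prelims} collects the definitions and quoted results, and bounds the singular set. The cutoff functions are built in Section \ref{sec:cutoff} and used in Section \ref{sec:A} to determine $|A|$. Theorem \ref{thm:main} is deduced in Section \ref{sec:eig}.

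\section{Preliminaries}
\label{sec:prelims}

\subsection{Notation and background}
\label{sec:notation}

\subsubsection{Hypersurfaces}

All hypersurfaces are embedded, and $\nabla$ and $\Delta$ are their intrinsic connection and Laplacian. On a minimal hypersurface of $\Sph^{n+1}$ the tensor $A$ is trace-free, and satisfies the Codazzi equation $\nabla_kA_{ij}=\nabla_iA_{kj}$ and Simons' identity \cite{simons}
\begin{equation}
\label{eq:simons}
\tfrac12\Delta|A|^2=|\nabla A|^2+(n-|A|^2)|A|^2 .
\end{equation}
We use two further classical facts about smooth minimal hypersurfaces of $\Sph^{n+1}$.
\begin{enumerate}
\item[(a)] A connected one, complete or not, is an open subset of an equator if $A\equiv0$, and of a Clifford hypersurface if $|A|^2\equiv n$ (Lawson \cite[Theorem 1]{lawson}; Chern, do Carmo and Kobayashi \cite{CDK}). Conversely, Clifford hypersurfaces have $|A|^2\equiv n$.
\item[(b)] Any two closed ones intersect (Frankel \cite{frankel}).
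\end{enumerate}

\subsubsection{Varifolds}

Our reference for varifolds is \cite{simon}. The regular part $\reg V$ of a codimension one integral varifold $V$ consists of the points near which $\spt V$ is a $C^2$ hypersurface, and $\sing V$ is the rest of the support. The \emph{$\alpha$-structural hypothesis} forbids the following local picture: $\spt V$ is a union of three or more $C^{1,\alpha}$ hypersurfaces with boundary, which share a $C^{1,\alpha}$ boundary $\Gamma\neq\emptyset$ and are otherwise disjoint.

From now on $V$ is a nonzero stationary integral $n$-varifold in $\Sph^{n+1}$ with orientable regular part and mass measure $\mu_V$. We write
\[
M=\reg V,\qquad S=\sing V.
\]
Thus $M$ is a smooth two-sided minimal hypersurface and $S$ is compact. Integrals over $M$ are taken with respect to Hausdorff measure $\Hm^n$. By the monotonicity formula \cite[Section 17]{simon}, there is a constant $C_V$ such that all geodesic balls satisfy
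\begin{equation}
\label{eq:volume}
\Hm^n(M\cap B_r(p))\leq C_Vr^n .
\end{equation}
When $n\leq4$, the condition $\Hm^{n-4}(S)=0$ is understood to mean $S=\emptyset$.

\subsubsection{Stability eigenvalues}

The first stability eigenvalue of $V$ is
\begin{equation}
\lambda_1(V)=\inf_\phi\frac{\int_M\big(|\nabla\phi|^2-(|A|^2+n)\phi^2\big)}{\int_M\phi^2}\in[-\infty,\infty),
\end{equation}
where $\phi$ ranges over the nonzero Lipschitz functions with compact support in $M$. Hence $\lambda_1(V)\geq-2n$ means that all such functions satisfy
\begin{equation}
\label{eq:stability}
\int_M|A|^2\phi^2\leq\int_M\big(|\nabla\phi|^2+n\phi^2\big).
\end{equation}

\subsection{Regularity theory}

The following theorem is local, so the ambient manifold need not be complete.

\begin{theorem}[Wickramasekera {\cite[Theorem 18.1]{wick}}]
\label{thm:wick}
Let $W$ be a stationary integral $m$-varifold in a smooth Riemannian $(m+1)$-manifold, satisfying the $\alpha$-structural hypothesis for some $\alpha\in(0,\frac12)$. Suppose that $\reg W$ has a unit normal field $\nu$ and is stable, that is,
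\[
\int_{\reg W}\big(|A|^2+\Ric(\nu,\nu)\big)\psi^2\leq\int_{\reg W}|\nabla\psi|^2
\qquad\text{for all }\psi\in C^1_c(\reg W).
\]
Then $\sing W$ is empty if $m\leq6$, and has Hausdorff dimension at most $m-7$ otherwise.
\end{theorem}

\begin{proposition}
\label{prop:small}
If $\lambda_1(V)\geq-2n$ and the $\alpha$-structural hypothesis holds for some $\alpha\in(0,\frac12)$, then $\Hm^{n-4}(S)=0$.
\end{proposition}

\begin{proof}
Let $I=(0,\pi/\sqrt{2n})$, with coordinate $t$, and let $W=V\times I$ in the Riemannian product $\Sph^{n+1}\times I$. By Fubini's theorem $W$ is stationary.

Wherever $\spt W$ is a $C^2$ hypersurface, it is tangent to $\partial_t$ and so transverse to the slices $\Sph^{n+1}\times\{t\}$. Hence $\reg W=M\times I$ and $\sing W=S\times I$. Similarly, $W$ inherits the $\alpha$-structural hypothesis. Indeed, in a forbidden picture for $W$, the boundary $\Gamma$ is the set where $\spt W$ fails to be a manifold, so it is locally invariant under translation in $t$. A slice through a point of $\Gamma$ is therefore transverse there to $\Gamma$ and to each sheet, and cuts out a forbidden picture for $V$.

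For $\psi\in C^1_c(M\times I)$, inequality (\ref{eq:stability}) on each slice and Wirtinger's inequality on $I$ give
\[
\int_{M\times I}(|A|^2+n)\psi^2
\leq\int_{M\times I}\big(|\nabla^M\psi|^2+2n\psi^2\big)
\leq\int_{M\times I}\big(|\nabla^M\psi|^2+(\partial_t\psi)^2\big).
\]
So $\reg W$ is stable, and Theorem \ref{thm:wick} applies with $m=n+1$. Thus $S\times I$, and with it $S$, is empty if $n\leq5$ and has dimension at most $n-6$ otherwise.
\end{proof}

\section{Cutoff functions}
\label{sec:cutoff}

The function $f$ in the next proof is the standard cutoff attached to a covering of the singular set; compare \cite[Section 3.1]{zhu}. What we add is the majorant $g$ of its gradient.

\begin{lemma}
\label{lem:cutoff}
Suppose that $\lambda_1(V)\geq-2n$ and $\Hm^{n-4}(S)=0$, and let $K\subset M$ be compact. Then
\[
\inf_\zeta\int_M|A|^2|\nabla\zeta|^2=0,
\]
where $\zeta$ ranges over the Lipschitz functions with compact support in $M$ that equal $1$ on $K$.
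\end{lemma}

\begin{proof}
If $S=\emptyset$, take $\zeta=1$. Otherwise, given $\epsilon>0$, cover $S$ by finitely many open balls $B_{r_i}(p_i)$ with
\[
p_i\in S,\qquad r_i\leq\min\{1,\tfrac12\dist(K,S)\},\qquad \sum_i r_i^{n-4}<\epsilon .
\]
Put $d_i=\dist(\cdot,p_i)/r_i$, and define on $M$
\[
f=\min_i\,\min\{1,(d_i-1)_+\},\qquad
g=\max_i\frac{(3-d_i)_+}{r_i},\qquad
\rho=\max_i\frac{\mathbf{1}_{\{d_i<3\}}}{r_i}.
\]
The functions $f$ and $g$ are Lipschitz. Also $f=1$ on $K$, and $f$ has compact support in $M$ because it vanishes on the covering balls.

At almost every point of $M$, the gradient of a finite maximum or minimum of Lipschitz functions is the gradient of one of them. Therefore, almost everywhere,
\[
|\nabla f|\leq\max_i\frac{\mathbf{1}_{\{d_i\leq2\}}}{r_i}\leq g\leq3\rho,
\qquad |\nabla g|\leq\rho^2 .
\]
It follows that $|\nabla(fg)|\leq g^2+|\nabla g|\leq10\rho^2$. Since $r_i\leq 1$, we also have $fg\leq3\rho\leq3\rho^2$.

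Now take $\zeta=f^2$, so that $|\nabla\zeta|\leq2fg$. By (\ref{eq:stability}) with $\phi=fg$,
\begin{equation}
\int_M|A|^2|\nabla\zeta|^2\leq4\int_M|A|^2(fg)^2\leq4(100+9n)\int_M\rho^4 .
\end{equation}
This proves the lemma, because (\ref{eq:volume}) gives
\[
\int_M\rho^4\leq\sum_i r_i^{-4}\,\Hm^n(M\cap B_{3r_i}(p_i))\leq3^nC_V\,\epsilon .\qedhere
\]
\end{proof}

\section{Local constancy of $|A|$}
\label{sec:A}

With these cutoffs we can argue as on a closed hypersurface. The last paragraph of the next proof is a qualitative form of the refined Kato inequality of \cite{SSY}.

\begin{lemma}
\label{lem:constant}
Suppose that $\lambda_1(V)\geq-2n$ and $\Hm^{n-4}(S)=0$. Then on each component of $M$, either $A\equiv0$ or $|A|^2\equiv n$.
\end{lemma}

\begin{proof}
If $\zeta$ is Lipschitz with compact support in $M$, then so is $\phi=|A|\zeta$, and almost everywhere
\[
|\nabla\phi|^2=|A|^2|\nabla\zeta|^2+\tfrac12\langle\nabla|A|^2,\nabla\zeta^2\rangle+|\nabla|A||^2\zeta^2 .
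\]
Insert this in (\ref{eq:stability}), integrate the middle term by parts, and use (\ref{eq:simons}). The terms $(n-|A|^2)|A|^2\zeta^2$ cancel, leaving
\begin{equation}
\int_M\big(|\nabla A|^2-|\nabla|A||^2\big)\zeta^2\leq\int_M|A|^2|\nabla\zeta|^2 .
\end{equation}
The integrand on the left is nonnegative. By Lemma \ref{lem:cutoff}, we conclude that $|\nabla A|=|\nabla|A||$ almost everywhere on each compact subset of $M$, and hence everywhere on the open set $U=\{A\neq0\}$.

On $U$ we have $\nabla_k|A|=\langle\nabla_kA,A\rangle/|A|$, so equality in the Cauchy--Schwarz inequality gives $\nabla_kA=\omega_kA$ for some vector $\omega$. The Codazzi equation now reads $\omega_kA_{ij}=\omega_iA_{kj}$. Tracing over $i,j$ gives $A\omega=0$, and contracting with $\omega_k$ then gives $|\omega|^2A=0$. Thus $\nabla A=0$ on $U$, and (\ref{eq:simons}) shows that $|A|^2=n$ there. The continuous function $|A|^2$ therefore takes only the values $0$ and $n$.
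\end{proof}

\section{First stability eigenvalue}
\label{sec:eig}

It remains to identify $V$ from the components of its regular part.

\begin{theorem}
\label{thm:classification}
Suppose that $\lambda_1(V)\geq-2n$ and that the $\alpha$-structural hypothesis holds for some $\alpha\in(0,\frac12)$. Then $V$ is an integer multiple of an equator or of a Clifford hypersurface.
\end{theorem}

\begin{proof}
Proposition \ref{prop:small} gives $\Hm^{n-4}(S)=0$. In particular $\mu_V(S)=0$, so $M$ is dense in $\spt V$. Let $M_0$ be a component of $M$. By Lemma \ref{lem:constant} and fact (a), it is an open subset of some $\Sigma$ which is an equator or a Clifford hypersurface. It is also relatively closed in $\Sph^{n+1}\setminus S$, since $M$ is. A closed $\Hm^{n-1}$-null set cannot disconnect a connected $n$-manifold, so $\Sigma\setminus S$ is connected. Hence $M_0=\Sigma\setminus S$, and its closure is $\Sigma$.

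A second component would likewise have the form $\Sigma'\setminus S$. It would be connected and disjoint from $\Sigma$, so its closure $\Sigma'$ would lie weakly on one side of $\Sigma$. But $\Sigma'$ meets $\Sigma$ by fact (b), and the strong maximum principle for smooth minimal hypersurfaces then forces $\Sigma'=\Sigma$, a contradiction.

Thus $M=M_0$ and $\spt V=\Sigma$. By the constancy theorem \cite[Section 41]{simon}, a stationary integral $n$-varifold supported in a smooth closed connected hypersurface has constant integer multiplicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $V$ is neither totally geodesic nor a multiple of a Clifford hypersurface, then $\lambda_1(V)<-2n$ by Theorem \ref{thm:classification}. A Clifford hypersurface is closed and has $L=\Delta+2n$, so each of its multiples has $\lambda_1=-2n$.
\end{proof}

\end{document}
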